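\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sm}[1]{\langle #1\rangle}

\begin{document}

\title{The persistence problem for L\'evy sheets\\ and multiparameter random walks with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact asymptotics of the probability that a L\'evy sheet or a random walk with $d\ge2$ time parameters stays below a fixed level on a large box. The field is assumed to be asymptotically $\alpha$-stable, with a left tail that varies regularly with index $-\beta$.

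In terms of the volume of the box, the persistence exponent is $d-1+\beta/\alpha$ for sheets and $\beta/\alpha$ for walks. In particular, the supremum $M$ of a strictly stable sheet with two-sided jumps over the unit cube satisfies $\PP(M\le\eps)\sim C\eps^{d\alpha}$. We also give a necessary and sufficient condition on the left tail for the much faster decay known for the Brownian sheet.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the probability that a random field with independent increments stays below a fixed level on a large box. For a field $(X(t))_{t\in\R_+^d}$, with the coordinatewise order on $\R^d_+$, we ask for the behaviour of
\begin{align}\label{problem}
\PP\big(X(t)\le x,\ 0\le t\le n\big),\qquad\text{as } |n|:=n_1\cdots n_d\to\infty .
\end{align}
If (\ref{problem}) equals $|n|^{-\theta+o(1)}$, then $\theta$ is called the \textit{persistence exponent}. See \cite{AS,BMS} for surveys of such questions.

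We treat the two classical models. In both, $X(t)=X((0,t])$ for a random set function $X(\cdot)$ whose values on disjoint sets are independent.
\begin{itemize}
\item For a \textit{L\'evy sheet}, $X(A)$ is infinitely divisible with triplet $\vol(A)\cdot(b,\sigma^2,\nu)$, where $\vol$ is Lebesgue measure.
\item For a \textit{random walk}, $X(A)=\sum_{k\in A\cap\N^d}\xi_k$, where the $\xi_k$ are independent copies of a variable $\xi$ with law $\nu$. Here $\vol$ is counting measure on $\N^d=\{1,2,\dots\}^d$.
\end{itemize}
We put $\nu_-(r):=\nu((-\infty,-r))$ and $M(n):=\sup_{0\le t\le n}X(t)\ge0$. We write $f\lesssim g$ for $f=O(g)$, $f\approx g$ for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$. The class of regularly varying functions of index $a$ is $\RV(a)$.

\medskip

For $d=1$ the problem is solved by fluctuation theory. If $\PP(X(t)>0)\to\rho\in(0,1)$, then (\ref{problem}) belongs to $\RV(-\rho)$, whatever the tails of $\nu$ are \cite{Feller,Rog}. This theory depends on the total order of time.

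For $d\ge2$ the known results concern mainly Gaussian fields. For the Brownian sheet,
\begin{align}\label{brown}
-\ln\PP(M(n)\le1)\approx(\ln|n|)^d .
\end{align}
Cs\'aki, Khoshnevisan and Shi \cite{CKS} proved this for $d=2$ up to an iterated logarithm. Li and Shao \cite{LS} obtained (\ref{brown}), and Molchan \cite{Mol08} showed for $d=2$ that the ratio of the two sides converges. Christo and Michelen \cite{CM} recently found the order $(\ln n)^2$ in a two-parameter persistence problem for random permutations. For other Gaussian fields, see \cite{Mol99,AH,FFM}. For heavy-tailed sheets and walks, including the stable sheet, we are not aware of an earlier determination of even the logarithmic order of (\ref{problem}).

Let $X_u$ have the law of $X(A)$ with $\vol(A)=u$, and let $\one=(1,\dots,1)$. We write $X\in\mD(\alpha,\rho)$ if there is a function $c\in\RV(1/\alpha)$ with
\[
X_u/c(u)\overset{d}{\longrightarrow}Z(\one),\qquad\text{as }u\to\infty,
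\]
where $Z$ is a strictly $\alpha$-stable sheet and $\PP(Z(\one)>0)=\rho$. For $\alpha=1$ we allow $Z(\one)$ to be constant. Put $M_Z:=\sup_{t\in[0,1]^d}Z(t)$.

\medskip

We turn to our results. From now on $d\ge2$. The law of a \textit{L\'evy sheet} is invariant under volume-preserving dilations of the axes. Hence $\PP(M(n)\le x)$ depends only on $v=|n|$, and we denote it by $q_x(v)$.

\begin{thm}\label{thm:sheet}
Let $\alpha\in(0,2]$ and $\rho\in(0,1]$. Let $X\in\mD(\alpha,\rho)$ be a L\'evy sheet with $\nu_-\in\RV(-\beta)$, and let $x>0$. Then $\EE M_Z^{-\beta}$ and $T_x:=\int_0^\infty q_x(u)\,\dd u$ are positive and finite, and
\[
q_x(v)\sim \EE\big[M_Z^{-\beta}\big]\;T_x^{\,d}\;v^{1-d}\,\nu_-(c(v)),\qquad\text{as }v\to\infty .
\]
In particular, the persistence exponent is $d-1+\beta/\alpha$.
\end{thm}

Suppose that $X=Z$ is itself strictly stable, with $\rho>0$ and $\nu_-(r)=c_-r^{-\alpha}$, $c_->0$. Then $q_1(v)=\PP(M_Z^{-\alpha}\ge v)$ by scaling, so the theorem gives
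\begin{align}\label{stable}
\PP\Big(\sup_{t\in[0,1]^d}Z(t)\le\eps\Big)\sim c_-\big(\EE M_Z^{-\alpha}\big)^{d+1}\eps^{d\alpha},\qquad\text{as }\eps\to0 .
\end{align}

For \textit{random walks} the shape of the box matters, since $n=(n_1,1,\dots,1)$ gives back the case $d=1$. Fix any $\delta\in(0,1/d]$ and call $n\in\N^d$ \textit{admissible} if $\min_i n_i\ge|n|^\delta$. For sheets, every $n\in(0,\infty)^d$ is admissible. All limits in $n$ are taken along admissible $n$.

\begin{thm}\label{thm:walk}
Let $\alpha\in(0,2]$ and $\rho\in(0,1]$. Let $X\in\mD(\alpha,\rho)$ be a random walk with $\nu_-\in\RV(-\beta)$, and let $x\ge0$. Then $\EE M_Z^{-\beta}\in(0,\infty)$ and
\[
\PP(M(n)\le x)\sim\EE\big[M_Z^{-\beta}\big]\;\PP\big(\xi<-c(|n|)\big),\qquad\text{as }|n|\to\infty .
\]
In particular, the persistence exponent is $\beta/\alpha$.
\end{thm}

The third theorem describes \textit{lighter left tails}. It shows exactly how far the order (\ref{brown}) is universal.

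\begin{thm}\label{thm:light}
Let $\alpha\in(0,2]$ and $\rho\in(0,1)$. Let $X\in\mD(\alpha,\rho)$ be a L\'evy sheet and $x>0$, or a random walk and $x\ge0$. Then, with $\ln0=-\infty$,
\begin{align}\label{criterion}
-\ln\PP(M(n)\le x)\approx(\ln|n|)^d\quad\Longleftrightarrow\quad\limsup_{r\to\infty}\frac{\ln\nu_-(r)}{(\ln r)^d}<0 .
\end{align}
If instead $-\ln\nu_-(r)\sim\lambda(\ln r)^\theta$ with $\lambda>0$ and $1<\theta<d$, then
\[
-\ln\PP(M(n)\le x)\sim\lambda\,(\alpha^{-1}\ln|n|)^\theta .
\]
\end{thm}

Some comments on these statements are in order.

First, the roles of $\rho$ and of the tail are the reverse of those for $d=1$. The exponents do not depend on $\rho$, and no polynomial moment condition implies (\ref{brown}). For example, a centred walk with variance one and $\PP(\xi<-r)\sim r^{-\beta}$ has persistence probability $\sim\EE[M_Z^{-\beta}]\,|n|^{-\beta/2}$, where $Z$ is the Brownian sheet, however large $\beta$ is.

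Second, the formulas reflect a single large negative jump close to the origin. The difficulty is to exclude all other strategies. In logarithmic coordinates, a negative jump dominates the field on a simplex, and its probability is exponentially small in the side length of that simplex. Persistence forces these simplices to cover almost all of a given polytope. For $d\ge2$ the cheapest covering consists of one simplex, and every nearly cheapest covering is close to it.

\begin{rem}
Our covering result, Lemma~\ref{lem:cover}, is related to a theorem of Ambrus \cite[Theorem 3]{Amb}: if negative homothets of a $d$-simplex cover it, then their ratios sum to at least $d$. We need a stability version for more general polytopes, which we prove by a different argument.

We also use a decomposition $X=Y-S$, in which $S$ collects a part of the negative jumps that depends on the time horizon. Aurzada and Kramm \cite{AK} used a decomposition of this kind for $d=1$ and moving boundaries. For $d=1$, persistence by one large jump is known for processes with drift \cite{Don,DS}.
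\end{rem}

\begin{rem}
The assumption $\rho>0$ cannot be dropped, because $M_Z=0$ when $\rho=0$. In the regime (\ref{criterion}) we obtain the order of the logarithm only, and not a constant.
\end{rem}

We collect some standard facts. L\'evy sheets are taken in their c\`adl\`ag version, with the L\'evy--It\^o decomposition \cite{AMSW}. A \textit{negative jump $(s,r)$} is a jump of height $-r<0$ at the site $s$; for walks this means $\xi_s=-r$. For sheets these jumps form a Poisson process with intensity $\dd s\,\nu(-\dd r)$. Mecke's formula \cite[Theorem 4.1]{LP} states that, for $F\ge0$,
\[
\EE\sum_{(s,r)}F(s,r,X)=\iint\EE F(s,r,X_{s,r})\,\dd s\,\nu(-\dd r),\qquad X_{s,r}(t):=X(t)-r1_{\{t\ge s\}} .
\]
Events of the form $\{X\le a\text{ on a box}\}$ are positively correlated, because independent variables are associated \cite{EPW}.

We may assume that $c$ is positive, continuous and strictly increasing on $[1,\infty)$. Multiplying $c$ by a constant does not change the theorems, so we also assume $\PP(Z(\one)>4)>0$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give, for $1\le u'\le u$,
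\begin{align}\label{potter}
\frac{c(u')}{c(u)}\le C\Big(\frac{u'}{u}\Big)^{1/3},\qquad
\frac{\nu_-(c(u'))}{\nu_-(c(u))}\le C\Big(\frac{u}{u'}\Big)^{\kappa+1/4},
\end{align}
where the second bound assumes $\nu_-\in\RV(-\beta)$ and $\kappa:=\beta/\alpha$. Throughout, $v=|n|$, and constants $C$ may change from line to line.

\medskip

Theorems~\ref{thm:sheet}, \ref{thm:walk} and \ref{thm:light} are proved in Sections~\ref{sec:sheet}, \ref{sec:walk} and \ref{sec:light}. The lemmas stated there hold for both models. Their proofs, including the covering argument, form Section~\ref{sec:aux}.

\section{Proof of Theorem \ref{thm:sheet}}\label{sec:sheet}

Put $\psi(u):=u\,\nu_-(c(u))$. For an integer $1\le L\le\ln v$ define
\[
c_m:=c(ve^{-m})\quad(0\le m\le L),\qquad
\ell_i:=\begin{cases}L&\text{for sheets},\\ L\wedge\ln n_i&\text{for walks},\end{cases}
\qquad\Lambda:=\sum_{i=1}^d\ell_i .
\]
Then $\delta L\le\ell_i\le L$. For $\eta\in(0,1)$, call a negative jump $(s,r)$ with $s\in(0,n]$ \textit{$\eta$-dominant} if
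\[
r>c_{\eta L}\qquad\text{and}\qquad s_i\le n_ie^{-\ell_i+\eta L}\ \text{ for all }i .
\]
We need three lemmas. In each, $X\in\mD(\alpha,\rho)$ with $\rho>0$. The first is standard, and the second is the main estimate.

\begin{lemma}\label{lem:basic}
The function $\psi$ is bounded on $[1,\infty)$, and $M(n)/c(v)\to M_Z$ in distribution. For every box $R$, every $u\ge1$ and every $\eps>0$,
\begin{align}\label{max}
\PP\Big(\sup_t|X(R\cap(0,t])|>\eps c(u)\Big)\le C_\eps\frac{\vol(R)}{u}.
\end{align}
\end{lemma}

\begin{lemma}\label{lem:dominant}
Let $\nu_-\in\RV(-\beta)$. For every $\eta\in(0,1)$ there is $\gamma>0$ with the following property. Given $A,\eps>0$, for all large $L$ and all admissible $n$ with $v\ge e^L$,
\begin{align}
\PP\big(M(n)\le c_L,\text{ no jump is $\eta$-dominant}\big)&\le\psi(v)e^{-\Lambda-\gamma L}+e^{-AL},\label{dom1}\\
\PP\big(M(n)\le c_L\big)&\le\psi(v)e^{-\Lambda+\eps L}+e^{-AL}.\label{dom2}
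\end{align}
\end{lemma}

\begin{lemma}\label{lem:moment}
Let $\nu_-\in\RV(-\beta)$. Then $\EE M_Z^{-\beta}\in(0,\infty)$ and, for $\eta\in(0,\delta)$ and $\theta>0$,
\[
\EE\,\nu_-\big(\theta\,[M(n)\vee c(v^{1-\eta})]\big)\sim\theta^{-\beta}\,\EE\big[M_Z^{-\beta}\big]\,\nu_-(c(v)).
\]
\end{lemma}

Now let $X$ be a sheet, and put $g(v):=v^{1-d}\nu_-(c(v))$. Fix $w\ge1$ with $c(w)\ge x$ and take $L=\lfloor\ln(v/w)\rfloor$. Then $c_L\ge x$ and $\psi(v)e^{-\Lambda}\approx g(v)$.

By (\ref{dom2}), $q_x(v)\lesssim v^{-d+1/2}$. By (\ref{max}), $q_x(u)\to1$ as $u\to0$. Hence $0<T_x<\infty$ for every $x>0$. Dominated convergence gives $T_{x+\eps}\to T_x$ as $\eps\downarrow0$.

We describe a site $s$ by $\tau_i:=vs_i/n_i$, the volume of the slab $\{t\in(0,n]:t_i\le s_i\}$. Note that $\dd s=v^{1-d}\dd\tau$.

\medskip
\textit{1st Step: Lower bound.}

For $0<A\le v$ and $r_0>0$, let $\Gamma=\{(s,r):\tau\in(0,A]^d,\ r>r_0\}$. The mean number of negative jumps in $\Gamma$ is $\mu=A^dv^{1-d}\nu_-(r_0)$.

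We have $X_{s,r}\le x$ on $[0,n]$ as soon as $M(n)\le r$ and $X\le x$ on each of the $d$ slabs $\{t_i\le s_i\}$. By association, this has probability at least $\PP(M(n)\le r)\prod_iq_x(\tau_i)$. We restrict to the event that exactly one jump lies in $\Gamma$ and apply Mecke's formula:
\begin{align}
q_x(v)&\ge\iint_\Gamma\PP\big(X_{s,r}\le x\text{ on }[0,n],\ X\text{ has no jump in }\Gamma\big)\,\dd s\,\nu(-\dd r)\notag\\
&\ge v^{1-d}\Big(\int_0^Aq_x(u)\,\dd u\Big)^d\,\EE\,\nu_-(M(n)\vee r_0)-\mu^2 .\label{lowersheet}
\end{align}
Take $r_0=c(v)/A$ with $A$ fixed, so that $\mu^2=o(g(v))$. Lemma~\ref{lem:basic} and Fatou's lemma give
\[
\liminf_{v\to\infty}\frac{q_x(v)}{g(v)}\ge\Big(\int_0^Aq_x(u)\,\dd u\Big)^d\,\EE\big[(M_Z\vee A^{-1})^{-\beta}\big].
\]
Letting $A\to\infty$ proves the lower bound.

\medskip
\textit{2nd Step: Upper bound.}

Fix $0<\eta<\min\{\delta,(d+\kappa+3)^{-1}\}$ and $\eps\in(0,1)$. For large $v$, every $\eta/2$-dominant jump satisfies $\tau\in(0,v^\eta]^d$ and $r>c(v^{1-\eta})$. Hence (\ref{dom1}) and Mecke's formula give
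\begin{align}\label{uppersheet}
q_x(v)\le o(g(v))+v^{1-d}\int_{(0,v^\eta]^d}\int_{r>c(v^{1-\eta})}\PP\big(X_{s,r}\le x\text{ on }[0,n]\big)\,\nu(-\dd r)\,\dd\tau .
\end{align}
We show that the integrand factorises up to a small error. For $I\subset\{1,\dots,d\}$, let $B_I$ be the box of all $t\in(0,n]$ for which $t_i\le n_iv^{\eta-1}$ holds exactly when $i\in I$. The fields $X_I(t):=X(B_I\cap(0,t])$ are independent, and their sum is $X$ on $[0,n]$.

We have $\vol(B_I)\le v^\eta$ if $\#I=1$ and $\vol(B_I)\le v^{2\eta-1}$ if $\#I\ge2$. By (\ref{max}), outside an event of probability at most $C_\eps v^{2\eta-1}$,
\begin{align}\label{small}
\sum_{\#I\ge2}\sup|X_I|\le\eps,\qquad\sum_{i=1}^d\sup|X_{\{i\}}|\le\eps c(v^{1-\eta}).
\end{align}
Suppose that (\ref{small}) holds and that $X_{s,r}\le x$ on $[0,n]$. If $t_i<s_i$, then $X_{s,r}(t)=X(t)$, and $X_I(t)=0$ unless $i\in I$. Therefore, for large $v$,
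\[
\sup_{t\le n,\ t_i<s_i}X_{\{i\}}(t)\le x+\eps\quad(i=1,\dots,d),\qquad\sup_{t\le n}X_\emptyset(t)\le(1+2\eps)r .
\]
These $d+1$ events are independent. Put $n':=(1-v^{\eta-1})n$. For large $v$, the integrand in (\ref{uppersheet}) is then at most
\[
\PP\big(M(n')\le(1+2\eps)r\big)\prod_{i=1}^dq_{x+\eps}\big((1-\eps)\tau_i\big)+C_\eps v^{2\eta-1}.
\]
By (\ref{potter}), the last term contributes at most $C_\eps g(v)v^{(d+\kappa+3)\eta-1}=o(g(v))$. The first term contributes at most
\[
v^{1-d}\Big(\frac{T_{x+\eps}}{1-\eps}\Big)^d\,\EE\,\nu_-\Big(\frac{M(n')\vee c(|n'|^{1-\eta})}{1+3\eps}\Big).
\]
Since $|n'|\sim v$, Lemma~\ref{lem:moment} yields
\[
\limsup_{v\to\infty}\frac{q_x(v)}{g(v)}\le\Big(\frac{T_{x+\eps}}{1-\eps}\Big)^d(1+3\eps)^\beta\,\EE M_Z^{-\beta}.
\]
Letting $\eps\to0$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:walk}}\label{sec:walk}

Here the large jump turns out to be the first summand $\xi_\one$. Let $M'$ be the value of $M(n)$ when $\xi_\one$ is replaced by $0$. It is independent of $\xi_\one$. Since $|M'-M(n)|\le|\xi_\one|$, we have $M'/c(v)\to M_Z$ in distribution. Moreover,
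\begin{align}\label{lowerwalk}
\PP(M(n)\le x)\ge\PP(\xi_\one<-M')=\EE\,\nu_-(M').
\end{align}
The lower bound follows from Fatou's lemma.

For the upper bound, choose $L=\lfloor\ln(v/w)\rfloor$ as before. Since $n_i\le v^{1-\delta}$, for large $v$ we have $\ell_i=\ln n_i$, and hence $\psi(v)e^{-\Lambda}=\nu_-(c(v))$. For $\eta\in(0,\delta)$, (\ref{dom1}) gives
\begin{align}\label{upperwalk}
\PP(M(n)\le x)\le o\big(\nu_-(c(v))\big)+\sum_{k\le v^\eta\one}\PP\big(\xi_k<-c(v^{1-\eta}),\ M(n)\le x\big).
\end{align}

\textit{1st Step: The terms with $k\ne\one$.}

Let $p_j(x)$ be the probability that a one-parameter walk with step law $\nu$ stays at or below $x$ for $j$ steps. Sparre Andersen's formula \cite[Section XII.7]{Feller} reads
\[
\sum_{j\ge0}p_j(0)z^j=\exp\Big(\sum_{j\ge1}\frac{z^j}{j}\PP(X_j\le0)\Big),\qquad 0\le z<1 .
\]
The right-hand side is at most $C(1-z)^{\rho/2-1}$. Since $p_j(0)$ is nonincreasing in $j$, it follows that $p_j(0)\le Cj^{-\rho/2}$. Also $\PP(\xi\le-x)\,p_j(x)\le p_{j+1}(0)$, so $p_j(x)\le Cj^{-\rho/2}$.

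If $k\ne\one$, choose $i$ with $k_i\ge2$ and any $j\ne i$. The values of $X$ on the lattice line through $\one$ in direction $j$ form a one-parameter walk that does not involve $\xi_k$. By (\ref{potter}), the terms with $k\ne\one$ in (\ref{upperwalk}) therefore sum to at most
\[
Cv^{d\eta}\,\nu_-(c(v^{1-\eta}))\,v^{-\delta\rho/2}\le C\nu_-(c(v))\,v^{(d+\kappa+1)\eta-\delta\rho/2}.
\]
This is $o(\nu_-(c(v)))$ if $\eta$ is chosen small enough.

\medskip
\textit{2nd Step: The term with $k=\one$.}

Let $\widetilde M$ be the value of $M(n)$ when $\xi_\one$ is replaced by an independent copy $\tilde\xi$. Given $\eps\in(0,1)$, choose $A$ with $\PP(|\tilde\xi|\le A)\ge1-\eps$. For large $v$,
\begin{align*}
(1-\eps)\,\PP\big(\xi_\one<-c(v^{1-\eta}),\ M(n)\le x\big)
&\le\PP\big(\xi_\one<-c(v^{1-\eta}),\ \widetilde M\le x+A-\xi_\one\big)\\
&\le\EE\,\nu_-\Big(\frac{\widetilde M\vee c(v^{1-\eta})}{1+\eps}\Big).
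\end{align*}
The variable $\widetilde M$ has the law of $M(n)$. We apply Lemma~\ref{lem:moment} and let $\eps\to0$. \qed

\section{Proof of Theorem \ref{thm:light}}\label{sec:light}

The upper bounds come from the following lemma, which needs no regularity of $\nu_-$.

\begin{lemma}\label{lem:light}
Let $X\in\mD(\alpha,\rho)$ with $\rho>0$. For every $\eps\in(0,1)$ there is $\lambda_\eps>0$ such that, for large $v$,
\[
\PP(M(n)\le x)\le v\,\nu_-(c(v^{1-\eps}))+\exp\big(-\lambda_\eps(\ln v)^d\big).
\]
\end{lemma}

The inequalities (\ref{lowersheet}) and (\ref{lowerwalk}) did not use regular variation either. Choose $A_0$ such that $\{M(n)\le A_0c(v)\}$ and $\{M'\le A_0c(v)\}$ have probability at least $1/2$ for large $v$. Use (\ref{lowersheet}) with $A=1$ and $r_0=A_0c(v)$ for sheets, and (\ref{lowerwalk}) for walks. In both cases,
\begin{align}\label{lowergeneral}
v^{1-d}\nu_-(A_0c(v))\lesssim\PP(M(n)\le x).
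\end{align}
Recall that $\ln c(v)\sim\alpha^{-1}\ln v$. The last assertion of the theorem follows from (\ref{lowergeneral}) and Lemma~\ref{lem:light} on letting $\eps\to0$.

The same two bounds show that the tail condition in (\ref{criterion}) is equivalent to $(\ln v)^d\lesssim-\ln\PP(M(n)\le x)$. For the necessity of the tail condition, apply (\ref{lowergeneral}) along cubes and use the monotonicity of $\nu_-$. It remains to prove that in every case
\begin{align}\label{always}
-\ln\PP(M(n)\le x)\lesssim(\ln v)^d .
\end{align}
For walks, the points $s,t$ below are lattice points.

\medskip
\textit{1st Step: Large boxes.}

Since $\rho\in(0,1)$, there is $\eps>0$ with $\PP(Z(\one)<-2\eps)>0$. Let $\gamma\in(0,1)$ and $\gamma t\le s\le t$. Changing one coordinate at a time, we write $X(t)-X(s)$ as a sum of $d$ differences of values of $X(R_i\cap(0,\cdot\,])$. Here $R_i$ is a slab of volume at most $(1-\gamma)|t|$ that does not depend on $s$. By (\ref{max}), there are $\gamma\in(0,1)$, $p>0$ and $u_0\ge1$ such that
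\[
\PP\big(X\le0\text{ on }[\gamma t,t]\big)\ge p\qquad\text{whenever }|t|\ge u_0 .
\]

\textit{2nd Step: Small boxes.}

After decreasing $p$, we also have $\PP(M(t)\le x)\ge p$ for $|t|\le u_0$. For walks this is clear, since $\PP(\xi\le0)>0$.

For sheets, $\PP(X_u<0)>0$ for every $u>0$, because otherwise $X_{ju}\ge0$ for all $j\in\N$. Thus $\PP(X(t)<x)>0$ for every $t\ge0$. By (\ref{max}), every $t$ has a neighbourhood on which $X\le x$ with positive probability. Compactness and association give $q_x(u_0)>0$.

\medskip
\textit{3rd Step: Conclusion.}

Consider the points $t$ with $t_i=n_i\gamma^{j_i}$, rounded down for walks, where $0\le j_i\le\lceil\ln v/\ln(1/\gamma)\rceil$. Take the box $[\gamma t,t]$ if $|t|>u_0$, and the box $[0,t]$ otherwise. These $O((\ln v)^d)$ boxes cover $[0,n]$, or its lattice points in the case of walks. Association now gives (\ref{always}). \qed

\section{Big jumps and coverings by simplices}\label{sec:aux}

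We first prove Lemma~\ref{lem:basic}. Section~\ref{sec:remainder} shows that the field is very unlikely to stay low without big negative jumps, which yields Lemma~\ref{lem:light}. Section~\ref{sec:cover} is deterministic. The two are combined in Section~\ref{sec:dominant} to prove Lemmas~\ref{lem:dominant} and \ref{lem:moment}.

\subsection{Preliminaries and notation}

For $y\in\R^d$, write $\sm y:=y_1+\dots+y_d$. Let $X^r$ be obtained from $X$ by deleting all jumps of modulus greater than $r$. For walks, the corresponding $\xi_k$ are replaced by $0$. Then $X^r(A)$ has a mean of the form $b(r)\vol(A)$. Its variance is at most $Q(r)\vol(A)$, where
\[
Q(r):=\sigma^2+\int_{[-r,r]}y^2\,\nu(\dd y)\qquad(\sigma=0\text{ for walks}).
\]
Its fourth central moment is at most $4r^2Q(r)\vol(A)+3(Q(r)\vol(A))^2$.

For $r=c(u)$, the quantities $u\,\nu(\R\setminus[-r,r])$, $uQ(r)/r^2$ and $ub(r)/r$ converge as $u\to\infty$, by the classical convergence criteria \cite[\S\S19, 25]{GK}. Hence, for $\eps\in(0,1]$ and $u\ge1$,
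\begin{align}\label{triplet}
\nu(\R\setminus[-r,r])+\frac{Q(r)}{r^2}+\frac{|b(r)|}{r}\le\frac{C_\eps}{u},\qquad r=\eps c(u).
\end{align}
The case $\eps<1$ follows from the case $\eps=1$ by Chebyshev's inequality. We also use Cairoli's inequality \cite{Kho}: a centred c\`adl\`ag field $W$ with independent increments that vanishes on the coordinate hyperplanes satisfies $\EE\sup_{t\le n}|W(t)|^p\le(\frac p{p-1})^{dp}\,\EE|W(n)|^p$ for $p>1$.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The boundedness of $\psi$ is contained in (\ref{triplet}). For (\ref{max}), take $r=c(u)$. We may assume that $\vol(R)/u$ is so small that $|b(r)|\vol(R)\le\eps r/2$. A jump of modulus greater than $r$ occurs in $R$ with probability at most $C\vol(R)/u$. Cairoli's inequality with $p=2$ bounds the centred part of $X^r$, and (\ref{max}) follows.

For the convergence, divide every side of $[0,n]$ into $j$ equal parts, where $j$ is a power of two. Let $M_j(n)$ be the maximum of $X$ over the resulting grid. The cells have volume $\sim vj^{-d}$ and carry independent increments. Hence $M_j(n)/c(v)$ converges in distribution to the corresponding grid maximum of $Z$, which increases to $M_Z$ as $j\to\infty$.

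It remains to compare $M(n)$ with $M_j(n)$. Put $r=\eps c(v)$ and consider the $dj$ slabs $R$ between consecutive grid hyperplanes. Each has volume at most $2v/j$ for large $v$. By (\ref{triplet}), some slab contains two jumps of modulus greater than $r$ with probability at most $C_\eps/j$. By Cairoli's inequality with $p=4$ and $Q(r)\le Q(c(v))$, for $j\ge j_0(\eps)$,
\[
\PP\Big(\max_R\sup_t|X^r(R\cap(0,t])|>\eps^{1/4}c(v)\Big)\le Cj\eps^{-1}\Big(\frac{\eps^2}{j}+\frac1{j^2}\Big)\le C\eps+\frac{C_\eps}{j}.
\]
Suppose that neither event occurs. Given $t$, round $t_i$ up to the grid if its slab contains a large jump at a site $s$ with $s_i\le t_i$, and round it down otherwise. This leaves $X-X^r$ unchanged and changes $X^r$ by at most $2d\eps^{1/4}c(v)$. Thus $0\le M(n)-M_j(n)\le2d\eps^{1/4}c(v)$. Let $v\to\infty$, then $j\to\infty$, and then $\eps\to0$.
\end{proof}

\subsection{The field without its big jumps}\label{sec:remainder}

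Let $L$, $\ell_i$ and $c_m$ be as at the beginning of Section~\ref{sec:sheet}, and let $K$ be an integer with $1\le K\le\sqrt L/2$. We use the logarithmic coordinates
\[
t(y):=(n_1e^{-y_1},\dots,n_de^{-y_d}),\qquad y_i(s):=\ln(n_i/s_i)\wedge\ell_i .
\]
To a negative jump $(s,r)$ with $s\in(0,n]$ and $r>c_L$ we assign a \textit{type} $(a,m)$ and a \textit{weight} $h$:
\[
a_i:=\lfloor y_i(s)\rfloor,\qquad m:=\min\{j\in\{0,\dots,L\}:r>c_j\},\qquad h:=\sm a-m .
\]
There are at most $(L+1)^{d+1}$ types. The mean number of jumps of type $(a,m)$ is at most
\begin{align}\label{mean}
ve^{-\sm a}\nu_-(c_m)=e^{-h}\psi(ve^{-m}).
\end{align}
Call the jump \textit{big} if $h\ge K$. Equivalently $r>r_s$, where $r_s:=c_{(\sm a-K)\wedge L}$ if $\sm a\ge K$ and $r_s:=\infty$ otherwise.

Let $S(A)$ be the sum of the sizes $r$ of the big jumps in $A$, and write $X=Y-S$. Let $\mB$ be the $\sigma$-field generated by the big jumps. For sheets, $Y$ is independent of $\mB$. For walks, given $\mB$, the summands of $Y$ are independent. They vanish at the sites of big jumps. At any other site $s$ they have the law of $\xi$ conditioned on $\xi\ge-r_s$, which stochastically dominates $\xi\vee(-r_s)$. In both models, the values of $Y$ on disjoint sets are conditionally independent.

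Define the grids
\begin{align*}
G&:=2K\mathbb Z^d\cap\textstyle\prod_i[0,\ell_i],\\
G^\circ&:=\big\{y\in G:\ \sm y\le L-\sqrt L,\ y_i\le\ell_i-\sqrt L\text{ for all }i\big\}.
\end{align*}

\begin{lemma}\label{lem:remainder}
Let $X\in\mD(\alpha,\rho)$ with $\rho>0$. There are $p>0$ and $K_0\in\N$ such that the following holds whenever $K_0\le K\le\sqrt L/2$. On the event that there are at most $L^2$ big jumps, for every $U\subset G^\circ$,
\[
\PP\big(Y(t(y))\le2c_{\sm y}\text{ for all }y\in U\ \big|\ \mB\big)\le2e^{-p\,\#U/8}.
\]
\end{lemma}

\begin{proof}
All probabilities and expectations involving $Y$ are conditional on $\mB$. The cells
\[
R_z:=\{s\in(0,n]:z_i\le y_i(s)<z_i+2K\text{ for all }i\},\qquad z\in G,
\]
partition $(0,n]$, and $\vol(R_z)\le ve^{-\sm z}$. Write $z\succ y$ if $z\ge y$ and $z\ne y$. For $y\in G^\circ$,
\begin{align}\label{cells}
\frac{Y(t(y))}{c_{\sm y}}=\frac{Y(R_y)}{c_{\sm y}}+W_y,\qquad W_y:=\sum_{z\in G,\ z\succ y}\frac{Y(R_z)}{c_{\sm y}} .
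\end{align}

\textit{1st Step: The leading cells.}

For $y\in G^\circ$ we have $R_y=(e^{-2K}t(y),t(y)]$ and $ve^{-\sm y}\ge e^{\sqrt L}$. For walks, every coordinate of $t(y)$ is also at least $e^{\sqrt L}$. Hence $\vol(R_y)\sim ve^{-\sm y}$ uniformly as $K\to\infty$, and this remains true after removing $L^2$ lattice sites.

The variable $Y(R_y)$ thus stochastically dominates some $X_u$ with $u\sim ve^{-\sm y}$. For large $K_0$, the independent events $\{Y(R_y)>3c_{\sm y}\}$ therefore have probability at least $p:=\PP(Z(\one)>4)/2$. By Chernoff's bound, at least $p\,\#U/2$ of the events with $y\in U$ occur, except with probability $e^{-p\,\#U/8}$.

\medskip
\textit{2nd Step: An exponential moment.}

For $z\in G\setminus\{0\}$, put $\hat c_z:=c_{(\sm z-K)\wedge L}$. Then $r_s\le\hat c_z$ on $R_z$, and $\hat c_z=c(u)$ for some $u\ge1\vee\vol(R_z)$. We claim that
\begin{align}\label{expmoment}
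\EE\exp\big(-Y(R_z)/\hat c_z\big)\le C_1
\end{align}
for a constant $C_1\ge1$. Write $r=\hat c_z$ and use $e^t\le1+t+t^2$ on $[-1,1]$.

For sheets, $Y(R_z)\ge X^r(R_z)$. So the logarithm of the left-hand side of (\ref{expmoment}) is at most $\vol(R_z)(|b(r)|/r+Q(r)/r^2)$. For walks, each site contributes a factor of at most
\[
1\vee\EE e^{-(\xi\vee(-r))/r}\le1+|b(r)|/r+Q(r)/r^2+e\,\nu_-(r).
\]
In both cases (\ref{expmoment}) follows from (\ref{triplet}).

\medskip
\textit{3rd Step: The remaining cells.}

For $y\in G^\circ$ and $z\succ y$ we have $\sm{z-y}\ge2K$. So (\ref{potter}) gives
\[
\hat c_z/c_{\sm y}\le C\big(e^{-\sm{z-y}/6}+e^{-\sqrt L/3}\big).
\]
The sum of these ratios over $z$ for fixed $y$, or over $y$ for fixed $z$, is at most
\[
\Delta:=C\big((1-e^{-K/3})^{-d}-1+(L+1)^de^{-\sqrt L/3}\big).
\]
Put $\lambda:=1+4/p$, and take $K_0$ so large that $\lambda\Delta(1+\ln C_1)\le1$. For $B\subset G^\circ$ we can write
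\[
\lambda\sum_{y\in B}W_y=\sum_{z\ne0}\omega_z\frac{Y(R_z)}{\hat c_z},\qquad0\le\omega_z\le1,\quad\sum_z\omega_z\le\lambda\Delta\,\#B .
\]
Markov's inequality, independence, Jensen's inequality and (\ref{expmoment}) give
\[
\PP(W_y\le-1\text{ for all }y\in B)\le e^{-\lambda\#B}\,C_1^{\lambda\Delta\#B}\le e^{-4\#B/p}.
\]
On the event in the lemma, (\ref{cells}) shows that $W_y\le-1$ whenever $y\in U$ and $Y(R_y)>3c_{\sm y}$. We sum over all $B\subset U$ with $\#B\ge p\,\#U/2$. The probability in the lemma is then at most $e^{-p\,\#U/8}+2^{\#U}e^{-2\#U}\le2e^{-p\,\#U/8}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:light}]
Take $L=\lfloor\eps\ln v\rfloor$, $K=K_0$ and $U=G^\circ$. Then $L^d\lesssim\#U$, and $c_L\ge c(v^{1-\eps})\ge x$ for large $v$. A big jump exists with probability at most $v\,\nu_-(c(v^{1-\eps}))$. If there is none, then $X=Y$ on $[0,n]$, and Lemma~\ref{lem:remainder} applies.
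\end{proof}

\subsection{A stability result for coverings}\label{sec:cover}

For $a\in\R^d$ and $m\le\sm a$, consider the simplex
\[
N(a,m):=\{y\in\R^d:\ y\le a,\ \sm y\ge m\}.
\]
Its volume is $h^d/d!$, where $h=\sm a-m$ is again called its weight.

\begin{lemma}\label{lem:cover}
For every $\eta>0$ there is $\gamma_0\in(0,1)$ with the following property. Let $\ell\in[\delta,1]^d$ and $D=\{y\in[0,\ell]:\sm y\le1\}$. Suppose that finitely many simplices $N(a^j,m^j)$, with $a^j\in[0,\ell]$ and $m^j\in[0,1]$, cover $D$ up to a set of volume at most $\gamma_0$. Suppose also that their weights satisfy $\sum_jh_j\le\sm\ell+\gamma_0$. Then, for some $j$,
\[
m^j\le\eta\qquad\text{and}\qquad a^j\ge\ell-\eta\one .
\]
\end{lemma}

\begin{proof}
\textit{1st Step: Passage to an exact covering.}

Suppose the claim fails for some $\eta$, and take a sequence of counterexamples with $\gamma_0\to0$. Order each family by decreasing weight, and extend it to an infinite sequence by copies of $N(0,0)$. Then $h_j\le(d+1)/j$. Since $d\ge2$, the total volume of the simplices with $j>J$ tends to zero as $J\to\infty$, uniformly over the families.

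Along a subsequence, $\ell$ and all $(a^j,m^j)$ converge. We keep the same symbols for the limits. The volume of $D\setminus\bigcup_{j\le J}N(a^j,m^j)$ is continuous in the parameters, so the limit family covers almost all of $D$. By Fatou's lemma, $\sum_jh_j\le\sm\ell$.

Discard the simplices that meet $D$ in a null set. The others have $h_j>0$ and $a^j_i>0$ for all $i$. We show that one of them is $N(\ell,0)$. This contradicts the choice of the sequence.

\medskip
\textit{2nd Step: The case of equality.}

For $z\in D$, consider the $d$ segments $D\cap\{z+re_i:r\ge0\}$, where the $e_i$ are the unit vectors. Their total length tends to $\sm\ell$ as $z\to0$. By Fubini's theorem, for almost every $z$ they are covered up to length zero.

A simplex $N(a,m)$ misses these segments unless $z\le a$. If $z\le a$, it covers a total length of at most
\[
\sum_{i=1}^d\big(a_i-z_i-(m-\sm z)_+\big)_+\le\big(\sm a-\sm z-(m-\sm z)_+\big)_+\le h .
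\]
Let $z\to0$ along points for which the segments are covered. Dominated convergence gives
\begin{align}\label{chain}
\sm\ell\le\sum_j\sum_{i=1}^d(a^j_i-m^j)_+\le\sum_jh_j\le\sm\ell .
\end{align}
Hence $\sum_i(a_i^j-m^j)_+=h_j>0$ for every $j$. Let $I$ be the nonempty set of indices $i$ with $a^j_i>m^j$. The equality says that
\[
\sum_{i\notin I}a_i^j+(\#I-1)\,m^j=0 .
\]
Since all $a^j_i$ are positive, $\#I=d$. Since $d\ge2$, it follows that $m^j=0$.

Now (\ref{chain}) gives $\sum_i\sum_ja_i^j=\sum_i\ell_i$. On the other hand, $\sup_ja^j_i=\ell_i$ for every $i$, because almost all of $D$ is covered. As all $a_i^j$ are positive, the family has only one member, and this member is $N(\ell,0)$.
\end{proof}

\subsection{Existence of a dominant jump}\label{sec:dominant}

\begin{proof}[Proof of Lemma \ref{lem:dominant}]
Take $K=\lceil(\ln L)^2\rceil$. All statements below hold for large $L$, uniformly in $n$. Let $H$ be the total weight of the big jumps. Let $V$ be the volume of the part of
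\[
D_L:=\{y\in[0,\ell]:\sm y\le L\}
\]
that is not covered by the simplices $N(a,m)$ given by the types of the big jumps.

\medskip
\textit{1st Step: The total weight.}

Fix $\theta\in(0,1)$. Use the exponential formula for Poisson processes in the case of sheets, and independence together with $1+t\le e^t$ in the case of walks. Since $\psi$ is bounded, (\ref{mean}) gives
\[
\EE e^{\theta H}\le\exp\big(C(L+1)^{d+1}e^{-(1-\theta)K}\big)\le2 .
\]
Consequently,
\begin{align}\label{weight}
\PP(H\ge u)\le2e^{-\theta u}\qquad\text{for all }u\in\R .
\end{align}

\textit{2nd Step: Persistence forces a covering.}

We show that, for all fixed $\eps_1,A>0$,
\begin{align}\label{forced}
\PP\big(M(n)\le c_L,\ V>\eps_1L^d\big)\le e^{-AL}.
\end{align}
By (\ref{weight}), we have $H\le2(A+1)L$ except with probability $2e^{-(A+1)L}$. We work on the $\mB$-measurable event where this holds and $V>\eps_1L^d$. In particular, there are at most $L^2$ big jumps.

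Let $U$ be the set of all $y\in G^\circ$ that lie in none of the enlarged simplices $N(a,m-K)$ of the big jumps. We first bound $\#U$ from below. The cubes $y+[0,2K)^d$, $y\in G$, cover $D_L$. Those with $y\notin G^\circ$ cover a part of $D_L$ of volume $O(L^{d-1/2})$. If $y\in N(a,m-K)$, then the cube of $y$ lies in $N(a+2K\one,m-K)$. Since $h\ge K$, this simplex exceeds $N(a,m)$ in volume by at most $CKh^{d-1}$. The total excess is at most $CKH^{d-1}=o(L^d)$. Hence $(2K)^d\#U\ge V-o(L^d)$, and so
\[
\#U\ge\frac{\eps_1}{2}\Big(\frac{L}{2K}\Big)^d .
\]

Now let $y\in U$. A big jump in $(0,t(y)]$ has $a\ge y$. By the definition of $U$, it satisfies $m-1\ge\sm y+K$. Its size is therefore at most $c_{m-1}\le Ce^{-K/3}c_{\sm y}$, by (\ref{potter}). It follows that
\[
S(t(y))\le CL^2e^{-K/3}c_{\sm y}\le c_{\sm y}.
\]
Thus $M(n)\le c_L$ implies $Y(t(y))\le2c_{\sm y}$ for all $y\in U$. By Lemma~\ref{lem:remainder}, this has conditional probability at most $2e^{-p\,\#U/8}$. Since $d\ge2$, we have $(L/K)^d/L\to\infty$, and (\ref{forced}) follows.

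\medskip
\textit{3rd Step: Coverings without a dominant jump.}

Let $\gamma_0$ be given by Lemma~\ref{lem:cover}. Choose $\eps_0\in(0,\delta)$ and $\theta\in(0,1)$ such that
\[
\kappa\eps_0+(1-\theta)(d+1)\le\gamma_0/3,
\]
and put $\eps_1:=\min\{\gamma_0,\eps_0^d/(2\,d!)\}$.

Suppose that $V\le\eps_1L^d$ and that no jump is $\eta$-dominant. A jump with $m\le\eta L$ and $a\ge\ell-\eta L\one$ would be $\eta$-dominant. So Lemma~\ref{lem:cover}, applied after scaling by $1/L$, shows that $H\ge\Lambda+\gamma_0L$. Moreover, the set $\{y\in D_L:\sm y\le\eps_0L\}$ has volume greater than $V$, so some big jump has $m\le\eps_0L$.

We sum over the type of this jump, using Mecke's formula for sheets and the independence of the sites for walks. By (\ref{potter}), $\psi(ve^{-m})\le Ce^{\kappa m}\psi(v)$. With (\ref{mean}) and (\ref{weight}), we get
\begin{align*}
\PP\big(V\le\eps_1L^d,\text{ no jump is $\eta$-dominant}\big)
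&\le\sum_{\substack{(a,m):\ h\ge K\\ m\le\eps_0L}}e^{-h}\psi(ve^{-m})\,\PP(H\ge\Lambda+\gamma_0L-h)\\
&\le C(L+1)^{d+1}\psi(v)\,e^{\kappa\eps_0L-\theta(\Lambda+\gamma_0L)}\\
&\le\psi(v)\,e^{-\Lambda-\gamma_0L/2}.
\end{align*}
The last line uses $\Lambda+\gamma_0L\le(d+1)L$. Together with (\ref{forced}), this proves (\ref{dom1}) with $\gamma=\gamma_0/2$.

Finally, the mean number of $\eta$-dominant jumps is at most
\[
ve^{-\Lambda+d\eta L}\nu_-(c_{\eta L})\le C\psi(v)e^{-\Lambda+(d+\kappa+1)\eta L}.
\]
So (\ref{dom2}) follows from (\ref{dom1}) applied with a sufficiently small $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
By regular variation it suffices to treat $\theta=1$. Since $\psi$ is bounded, $\beta\ge\alpha>0$. By Lemma~\ref{lem:basic},
\[
W_n:=\frac{\nu_-(M(n)\vee c(v^{1-\eta}))}{\nu_-(c(v))}\overset{d}{\longrightarrow}M_Z^{-\beta}\in(0,\infty].
\]
It remains to prove that $(W_n)$ is uniformly integrable.

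Let $C_2$ be the constant in (\ref{potter}). For a large integer $L$, consider the event $\{W_n>C_2e^{(\kappa+1/4)L}\}$. It is empty if $L\ge\eta\ln v$. If $L<\eta\ln v$, it implies $M(n)\le c_L$, and $\Lambda=dL$ because $\eta<\delta$.

The function $\psi$ is bounded and belongs to $\RV(1-\kappa)$. Hence $\psi(v)\le Ce^{-(\kappa-5/4)L}$ for $v\ge e^L$. Now (\ref{dom2}) with $\eps=1/4$ and $A=\kappa+1$ gives, uniformly in $n$,
\[
\PP\big(W_n>C_2e^{(\kappa+1/4)L}\big)\le Ce^{-(\kappa+d-3/2)L}+e^{-(\kappa+1)L}\le Ce^{-(\kappa+1/2)L}.
\]
Thus the $W_n$ have uniformly bounded moments of some order greater than one, and the lemma follows.
\end{proof}

\end{document}
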